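# The Kac–Wakimoto Index Formula for Arbitrary Cosets of Conformal Nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** For cofinite cosets of type $A$, Xu proved that the statistical dimension of a coset sector is the Kac–Wakimoto ratio $b(i,\alpha)/b(1,1)$. We extend this formula to every inclusion of conformal nets and every pair of sectors of finite index. Neither rationality, strong additivity nor cofiniteness is assumed. The Kac–Wakimoto sum becomes an integral of monodromy characters, conditioned on the character of the coset being close to that of its vacuum. For cofinite inclusions the coset can be put exactly in the vacuum. A subnet of $SU(2)_4$ shows that this is impossible in general.

## §1. Introduction

We begin with the objects that enter the formula. Let $\mathcal A$ be a conformal net, $\mathcal B\subset\mathcal A$ a subnet and $\mathcal C$ its coset. Write $\operatorname{Irr}\mathcal A$ for the set of irreducible sectors of finite index, and $1$ for the vacuum sector. For $i\in\operatorname{Irr}\mathcal A$ and $\alpha\in\operatorname{Irr}\mathcal B$, the multiplicity space $\operatorname{Hom}_{\mathcal B}(H_\alpha,H_i)$ carries a representation $(i,\alpha)$ of $\mathcal C$. Its statistical dimension is denoted by $d_{(i,\alpha)}$, and $exp$ is the set of pairs for which it is nonzero.

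When $\mathcal B\subset\mathcal A$ comes from an inclusion of loop groups with modular matrices $\dot S$ and $S$, put
$$
b(i,\alpha)=\sum_{j,\beta}S_{ij}\,\overline{\dot S_{\alpha\beta}}\;\langle (j,\beta),(1,1)\rangle . \tag{1}
$$
Kac and Wakimoto conjectured that $b(i,\alpha)>0$ on $exp$ (Conj. 2.5 of [KW]). In [X2] Xu conjectured the stronger statement
$$
d_{(i,\alpha)}=\frac{b(i,\alpha)}{b(1,1)}. \tag{2}
$$
He proved it in Th. 3.4 of [X3] for groups of type $A$, provided that the inclusion is *cofinite*, that is, $\mathcal B\otimes\mathcal C$ has finite index in $\mathcal A$. Dong, Ren and Xu [DRX] later obtained dimension formulas in a categorical setting, where all three theories are assumed to have modular categories. Both arguments rest on finite invertible $S$-matrices.

Our purpose is to prove (2) for theories that have no such matrices. The right side of (2) is a weighted average of
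$$
\frac{S_{ij}}{S_{1j}}\cdot\overline{\Big(\frac{\dot S_{\alpha\beta}}{\dot S_{1\beta}}\Big)}
$$
over the pairs $(j,\beta)$ that contain the vacuum of the coset. The quotient $S_{ij}/S_{1j}$ is the value in the representation $j$ of a central operator $W_i$, which exists for every net [FRS]. These operators for $\mathcal A,\mathcal B,\mathcal C$ commute. Their joint spectrum consists of triples $(\chi,\dot\chi,\ddot\chi)$ of characters of the three fusion rings.

We construct a probability measure $\nu$ on these triples. It is the limit of the spectral measures of the vacuum vector in explicit representations of $\mathcal A$, which correspond to thinner and thinner annuli. For a neighbourhood $\mathcal U$ of the character of the coset vacuum put
$$
b_{\mathcal U}(i,\alpha)=\int_{\ddot\chi\in\mathcal U}\chi(i)\,\overline{\dot\chi(\alpha)}\,d\nu . \tag{3}
$$
Our main result (Th. 3.5) is that, for **every** inclusion $\mathcal B\subset\mathcal A$, the representation $(i,\alpha)$ has finite index and
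$$
d_{(i,\alpha)}=\lim_{\mathcal U}\frac{b_{\mathcal U}(i,\alpha)}{b_{\mathcal U}(1,1)} .
$$
In particular the limit is positive exactly on $exp$. The nets may have uncountably many sectors and sectors of infinite index, and the vacuum representation of $\mathcal A$ need not be a sum of finite index sectors of $\mathcal B$. In the setting of [X3], $b_{\mathcal U}$ is a constant multiple of $b$ for small $\mathcal U$.

One may ask whether the neighbourhoods can be replaced by the vacuum representation itself, as in (1). For cofinite inclusions they can, again with no rationality assumption (Th. 3.8). In general they cannot: we give a subnet of $SU(2)_4$ with $d_{(i,\alpha)}=2$ for which every average over exact coset vacua equals $4$. Closeness to the vacuum in (3) is measured by monodromy characters. We do not know whether it can always be measured by the conformal energy of the coset instead.

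The paper is arranged as follows. In §2 we fix notation, recall the operators $W_i$ and construct the annular representations. In §3.1 we show that coset sectors have finite index. The central step is Prop. 3.3 in §3.2. It replaces the $S$-matrix identity of Prop. 3.1 of [X3] by a weak limit of operators, and Th. 3.5 follows from it by amenability. Cofinite inclusions are treated in §3.3, and the example is in §3.4.

## §2. Preliminaries

### 2.1 Nets, subnets and induction

A conformal net is an irreducible, local, diffeomorphism covariant net on $S^1$, acting on a separable Hilbert space $H$ with vacuum $\Omega$ (cf. §3 of [CKLW]). We use freely the Reeh–Schlieder and Bisognano–Wichmann properties, Haag duality, additivity and continuity from the outside. The local algebras of a nontrivial net are type III factors. Every conformal net is split [MTW]: for intervals with disjoint closures, $\mathcal A(I_1)\vee\mathcal A(I_2)\cong\mathcal A(I_1)\bar\otimes\mathcal A(I_2)$.

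A representation is a compatible family of normal representations $\pi_I$ of the algebras $\mathcal A(I)$ on a separable Hilbert space. Its dimension $d_\pi$ is the square root of the minimal index of $\pi_I(\mathcal A(I))\subset\pi_{I'}(\mathcal A(I'))'$, and $d_0=0$. It is *localized* in $I$ if it acts on $H$ and $\pi_{I'}=\mathrm{id}$. It then gives an endomorphism of the algebra of each interval containing $I$.

The representations localized in $I$ form a unitarily braided $C^*$-tensor category. Those of finite index have conjugates. For them, every intertwiner between the endomorphisms of $\mathcal A(I)$ intertwines the representations (Th. 2.3 of [GL]). We write $\langle\rho,\sigma\rangle=\dim\operatorname{Hom}(\rho,\sigma)$.

We recall some facts from [LRo]. A solution $r\in\operatorname{Hom}(1,\bar\sigma\sigma)$, $\bar r\in\operatorname{Hom}(1,\sigma\bar\sigma)$ of the conjugate equations
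$$\bar r^*\sigma(r)=r^*\bar\sigma(\bar r)=1$$
satisfies $\|r\|\,\|\bar r\|\ge d_\sigma$. It is *standard* if $r^*r=\bar r^*\bar r=d_\sigma$. In that case:

- for a projection $p\in\operatorname{Hom}(\sigma,\sigma)$, both $r^*\bar\sigma(p)r$ and $\bar r^*p\bar r$ equal the dimension of the corresponding subsector;
- the left inverse $\phi=d_\sigma^{-1}r^*\bar\sigma(\cdot)r$ satisfies $\sigma\phi(m)\ge d_\sigma^{-2}m$ for $m\ge0$.

A rigid $C^*$-tensor category with a unitary braiding is amenable (Th. 5.31 of [LRo], Th. 3.5 of [NY]). Thus the operator $\Gamma_\rho$ of fusion with a finite index representation $\rho$ on $\ell^2(\operatorname{Irr}\mathcal A)$ satisfies
$$
\|\Gamma_\rho\|=d_\rho . \tag{4}
$$

By a subnet $\mathcal B\subset\mathcal A$ we mean a Möbius covariant one. We assume $\mathcal B\neq\mathbb C$, the other case being of no interest. On $H_{\mathcal B}=\overline{\mathcal B(I)\Omega}$ a subnet is itself a conformal net. Its coset $\mathcal C$, which consists of the local operators commuting with all of $\mathcal B$, satisfies
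$$
\mathcal C(I)=\mathcal B(I)'\cap\mathcal A(I).
$$
These two facts are due to Weiner [Wei] and Köster [Kö]; see §3.4 of [CKLW]. We put $\mathcal D=\mathcal B\vee\mathcal C\cong\mathcal B\otimes\mathcal C$. This subnet has trivial coset. Every subnet is the range of a compatible family of faithful normal vacuum preserving conditional expectations. Those onto $\mathcal D$ are denoted by $E$.

We need $\alpha$-induction ([LRe], [X1], [BE]) for subnets of any index, and describe it for $\mathcal D$. Let $\delta$ be a representation of $\mathcal D$ localized in $I$. Extend $I$ counterclockwise to an interval $\tilde I$, and choose a unitary $z\in\mathcal D(\tilde I)$ which transports $\delta$ into $\tilde I\setminus\bar I$. Put
$$a_\delta^+(m)=z^*mz,\qquad m\in\mathcal A(I).$$
Extending $I$ clockwise gives $a^-_\delta$.

Two choices of $z$ differ by a unitary localized outside $I$, so the result does not depend on the choice. Letting $\tilde I$ shrink to $I$ shows that $a^\pm_\delta$ is an endomorphism of $\mathcal A(I)$. It extends $\delta$ and is compatible with enlarging $I$. A transported intertwiner is localized outside $I$, and a product can be transported one factor at a time. This gives the usual rules
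$$
\operatorname{Hom}(\delta,\delta')\subset\operatorname{Hom}(a^\pm_\delta,a^\pm_{\delta'}),\qquad a^\pm_{\delta\delta'}=a^\pm_\delta a^\pm_{\delta'},\qquad E\,a^\pm_\delta=\delta E .
$$

If $\delta$ has finite index, the conjugate equations give $d(a^\pm_\delta)\le d_\delta$. On the other hand $\delta\mapsto d(a^\pm_\delta)$ is a positive character of the fusion ring, so the Schur test gives $\|\Gamma_\delta\|\le d(a^\pm_\delta)$. By (4), $d(a^\pm_\delta)=d_\delta$. Hence standard solutions for $\delta$ are standard for $a^\pm_\delta$.

The same construction applies to representations $\alpha$ of $\mathcal B$, and $a^\pm_\alpha$ fixes $\mathcal C(I)$ pointwise.

### 2.2 Verlinde operators

Fix three adjacent intervals $I_1,L,I_2$, in counterclockwise order, such that $J=I_1\cup\bar L\cup I_2$ is not dense. Then $J$ and $L'$ cover the circle, and $J\cap L'=I_1\cup I_2$.

Let $\sigma$ be a representation of finite index localized in $I_1$, with a standard solution $r,\bar r$. Let $u$ be a unitary such that $\sigma_2=\operatorname{Ad}u\circ\sigma$ is localized in $I_2$. Then
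$$v=u\bar r\in\operatorname{Hom}(1,\sigma_2\bar\sigma)$$
belongs to a standard solution for $\sigma_2$. By duality $v\in\mathcal A(J)\cap\mathcal A(L')$. For any representation $\pi$ define
$$
W_\sigma(\pi)=\pi_J(v)^*\,\pi_{L'}(v). \tag{5}
$$
These are the central elements of Fredenhagen, Rehren and Schroer [FRS]. If $\pi$ is localized in $L$, then $\pi_J(u)^*u$ is the inverse monodromy of $\pi$ and $\sigma$, and $W_\sigma(\pi)$ is its partial trace over $\sigma$.

The following properties are those of [FRS]; they do not require $\pi$ to have finite index. The operator $W_\sigma(\pi)$ depends only on the class of $\sigma$, lies in the centre of $\pi(\mathcal A)''$, and satisfies
$$
W_{\sigma\oplus\tau}=W_\sigma+W_\tau,\qquad W_{\sigma\tau}=W_\sigma W_\tau,\qquad W_{\bar\sigma}=W_\sigma^*,\qquad\|W_\sigma\|\le d_\sigma .
$$
It equals $d_\sigma$ in the vacuum representation. For $i,j\in\operatorname{Irr}\mathcal A$, the numbers $Y_{ij}=d_jW_i(j)$ form Rehren's matrix [Reh]. In the modular case $Y=S/S_{11}$.

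The operators for $\mathcal B$ and $\mathcal C$ are written $\dot W_\alpha$ and $\ddot W_x$. They act in representations of $\mathcal A$ by restriction. For $\mathcal D$ we have $W_{\alpha\otimes x}=\dot W_\alpha\ddot W_x$.

An operator $v$ on $H_{\mathcal D}$ that lies in $\mathcal D(J)\cap\mathcal D(L')$ has two lifts to $H$, namely $v_+\in\mathcal D(J)$ and $v_-\in\mathcal D(L')$. In general they differ. For a representation $\pi$ of $\mathcal A$, formula (5) reads
$$W_\delta(\pi|_{\mathcal D})=\pi_J(v_+)^*\pi_{L'}(v_-).$$

Let $\Sigma_{\mathcal A}$ be the space of characters $\chi$ of the fusion ring of $\mathcal A$ with $\chi(\bar i)=\overline{\chi(i)}$ and $|\chi(i)|\le d_i$. It is compact in the topology of pointwise convergence. The vacuum representation gives the character $d$. Put
$$\Sigma=\Sigma_{\mathcal A}\times\Sigma_{\mathcal B}\times\Sigma_{\mathcal C}.$$
In any representation of $\mathcal A$, the actions of $\mathcal B$ and $\mathcal C$ commute by additivity. So all the operators $W_i,\dot W_\alpha,\ddot W_x$ commute, and each vector has a joint spectral measure, which is a Radon measure on $\Sigma$.

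### 2.3 Annular representations

Let $K$ be an interval with $\bar K\subset L$, and let $J_1\supset I_1$ and $J_2\supset I_2$ be the components of $J\setminus\bar K$. We say that a representation $\Pi$ localized in $L$ *avoids* $K$ if
$$
\Pi(\mathcal A(J))\subset\mathcal A(J_1)\vee\mathcal A(J_2).
$$
An *annular sequence* is a sequence of representations $\Pi_n$ avoiding intervals $K_1\subset K_2\subset\cdots$ whose union is $L$.

The representations constructed below are a form of the canonical endomorphism of the two-interval inclusion ([KLM], [LX]), or of the annulus sector of [BDH]. The gluing argument is adapted from [BDH].

**Lemma 2.1.** *Let $I$ be an interval, and let $O_1,O_2$ be intervals around its endpoints with disjoint closures. Put $I_+=O_1\cup I\cup O_2$ and $I_-=O_1\cup I'\cup O_2$. Let $\pi_\pm$ be normal representations of $\mathcal A(I_\pm)$ on one Hilbert space. Suppose that they agree on $\mathcal A(O_1)$ and $\mathcal A(O_2)$, and that $\pi_+(\mathcal A(I))$ commutes with $\pi_-(\mathcal A(I'))$. Then they extend to a representation of $\mathcal A$.*

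*Proof.* Choose $\varepsilon$ so that each interval of length less than $2\varepsilon$ lies in one of $I,I',O_1,O_2$. Call such intervals short. For short $T$, the representations $\pi_\pm$ determine $\pi_T$ unambiguously. Two short intervals either lie together in $I_+$ or in $I_-$, or one lies in $I$ and the other in $I'$. So disjoint short intervals have commuting images.

Call an interval $Q$ good if $\mathcal A(Q)$ has a normal representation $\pi_Q$ that agrees with $\pi_T$ for all short $T\subset Q$. By additivity $\pi_Q$ is unique, and it suffices to test intervals $T$ of length less than $\varepsilon$.

Let $Q$ be good, and let $g$ be a diffeomorphism supported in an interval $O$ of length less than $\varepsilon$. Consider the representation
$$
\operatorname{Ad}\pi_O(U(g))\circ\pi_Q\circ\operatorname{Ad}U(g)^*
$$
of $\mathcal A(gQ)$, and a test interval $T\subset gQ$. If $T$ meets $O$, this representation agrees with $\pi_T$ because $T\cup O$ is short. Otherwise it does so by the commutation just shown. Hence $gQ$ is good.

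Every interval is obtained from a short one by finitely many such diffeomorphisms, so every interval is good. Uniqueness gives compatibility. ∎

**Lemma 2.2.** *For every $K$ there is a representation avoiding $K$. Hence annular sequences exist.*

*Proof.* Let $L_k=L\cap J_k$ for $k=1,2$, and let $p_k$ be the common endpoint of $L$ and $L_k$. Let $\Theta$ be the modular conjugation of $(\mathcal A(L),\Omega)$. It implements the reflection exchanging $L$ and $L'$.

Choose a diffeomorphism $g_k$ with $g_kL=L_k$ that is the identity on a small reflection invariant interval $O_k\subset J_k$ around $p_k$. Put $\Theta_k=U(g_k)\Theta U(g_k)^*$. Then
$$
\Theta_k\mathcal A(L_k)'\Theta_k=\mathcal A(L_k),\qquad\Theta_km\Theta_k=\Theta m\Theta\in\mathcal A(O_k)\quad\text{for }m\in\mathcal A(O_k).
$$
By the split property there is a unitary $\Lambda:H\to H\otimes H$ with $\Lambda m_1m_2\Lambda^*=m_1\otimes m_2$ for $m_k\in\mathcal A(J_k)$. The unitary
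$$
V=\Lambda^*(\Theta_1\otimes\Theta_2)\Lambda\,\Theta
$$
commutes with $\mathcal A(O_1)$ and $\mathcal A(O_2)$. Since $\Theta\mathcal A(L)\Theta=\mathcal A(L')$ commutes with $\mathcal A(L_1)\vee\mathcal A(L_2)$, we have
$$
V\mathcal A(L)V^*\subset\mathcal A(L_1)\vee\mathcal A(L_2)\subset\mathcal A(L).
$$
Apply Lemma 2.1 with $I=L$, $\pi_+=\operatorname{Ad}V$ and $\pi_-=\mathrm{id}$. The resulting representation is localized in $L$ and fixes each $\mathcal A(I_k\cup O_k)$. These two algebras and $\mathcal A(L)$ generate $\mathcal A(J)$, so the representation avoids $K$. ∎

**Lemma 2.3.** *Let $(\Pi_n)$ be an annular sequence, $R$ a von Neumann algebra and $v\in\mathcal A(J)\bar\otimes R$. Every weak limit point of $(\Pi_n\otimes\mathrm{id})(v)$ lies in*
$$(\mathcal A(I_1)\vee\mathcal A(I_2))\bar\otimes R\cong\mathcal A(I_1)\bar\otimes\mathcal A(I_2)\bar\otimes R .$$

*Proof.* Let $J_1^n,J_2^n$ be the components of $J\setminus\bar K_n$, and use the split isomorphism for $n=1$. A limit point lies in each of the decreasing algebras $\mathcal A(J^n_1)\bar\otimes\mathcal A(J^n_2)\bar\otimes R$. Take commutants and use $\bigcap_n\mathcal A(J_k^n)=\mathcal A(I_k)$. ∎

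By the *slices* of such a limit point we mean its images in $\mathcal A(I_1)\bar\otimes R$ under normal functionals on $\mathcal A(I_2)$. The slice maps are bimodular over $\mathcal A(I_1)\bar\otimes R$ and separate points.

## §3. The Kac–Wakimoto formula

### 3.1 Finite index of coset sectors

Let $\sigma\in\operatorname{Irr}\mathcal A$ and $\alpha\in\operatorname{Irr}\mathcal B$ be localized in an interval $I$. A bounded map $T:H_{\mathcal B}\to H$ is a *local intertwiner* if
$$
T\alpha(b)=\sigma(b)T\quad(b\in\mathcal B(I)),\qquad Tb'=b'T\quad(b'\in\mathcal B(I')).
$$
The next proof uses charged operators as in [ILP]. Its passage from local to global intertwiners by means of dilations is in the spirit of [GL].

**Proposition 3.1.**

(1) *Every local intertwiner belongs to $\operatorname{Hom}(\alpha,\sigma|_{\mathcal B})$.*

(2) *The representation $(\sigma,\alpha)$ has finite index, and $(1,1)$ is the vacuum representation of $\mathcal C$.*

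(3) *If $\mathcal C$ is trivial, the local intertwiners are exactly the restrictions to $H_{\mathcal B}$ of the $t\in\mathcal A(I)$ with $t\alpha(b)=\sigma(b)t$ for all $b\in\mathcal B(I)$.*

*Proof.* Put $M=\mathcal A(I)$, $N=\mathcal B(I)$ and $C=N'\cap M=\mathcal C(I)$. The endomorphism $X=\sigma a^+_{\bar\alpha}$ of $M$ has finite dimension $d_X$. Let $\phi$ be its standard left inverse. Define
$$
\mathcal X=\{w\in M:\ wb=X(b)w\ \text{ for }b\in N\}.
$$
Let $\mathcal K$ be the space of bounded maps $F:H_{\mathcal B}\to H$ with $Fb=X(b)F$ for $b\in N$ and $Fb'=b'F$ for $b'\in\mathcal B(I')$. It is a Hilbert space with inner product $F_1^*F_2\in\mathbb C$. The algebra $C$ acts on it through $X|_C=\sigma|_C$, and $\mathcal C(I')$ acts by left multiplication.

Let $r,\bar r$ solve the conjugate equations for $\alpha$. Then
$$
T\mapsto T\bar r,\qquad F\mapsto\sigma(r)^*F \tag{6}
$$
are mutually inverse bounded maps between the local intertwiners and $\mathcal K$. They commute with both actions.

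*Step 1: every $F\in\mathcal K$ has the form $w_0F_\eta$ with $w_0\in\mathcal X$ and $\eta\in H_{\mathcal C}$.* Here $F_\eta\zeta=\zeta\otimes\eta\in H_{\mathcal D}$.

We may assume that $F$ is an isometry. For $m'\in\mathcal A(I')$, the operator $F^*m'F$ commutes with $N$. By duality, $m'\mapsto F^*m'F$ is a normal conditional expectation of $\mathcal A(I')$ onto $\mathcal B(I')$. On the relative commutant $\mathcal C(I')$ it is a normal state, given by some unit vector $\eta\in H_{\mathcal C}$.

A faithful normal expectation is determined by its restriction to the relative commutant (Th. 5.3 of [CD]). Averaging with the vacuum preserving expectation shows that here the same holds without faithfulness. Therefore $F^*m'F=F_\eta^*m'F_\eta$ for all $m'\in\mathcal A(I')$.

It follows that $m'F_\eta\zeta\mapsto m'F\zeta$ extends to an isometry on a closed subspace invariant under $\mathcal A(I')$ and $N$. Extend it by zero to an operator $w_0$ on $H$. Then $w_0$ commutes with $\mathcal A(I')$ and satisfies $w_0b=X(b)w_0$ for $b\in N$. So $w_0\in\mathcal X$ and $F=w_0F_\eta$.

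*Step 2: the bimodule $\mathcal K$ has finite index.* We may assume $\mathcal X\ne0$. Note that $\mathcal X^*\mathcal X\subset C$. Also $\phi(\mathcal X\mathcal X^*)\subset C$, because $\mathcal X\mathcal X^*$ commutes with $X(N)$.

Suppose first that $C=\mathbb C$. Then $\mathcal X$ is a Hilbert space of multiples of isometries. For each isometry $w\in\mathcal X$, the scalar $\phi(ww^*)$ is at least $d_X^{-2}$. Hence $\dim\mathcal K=\dim\mathcal X\le d_X^2$.

Otherwise $C$ is a type III factor. The space $\mathcal X$ is a weakly closed right $C$-module, stable under polar decomposition. Take a maximal family of nonzero partial isometries $w_k\in\mathcal X$ with orthogonal ranges. Choose $s_k\in C$ with $s_k^*s_k=w_k^*w_k$ and $\sum s_ks_k^*=1$. Then $w=\sum w_ks_k^*$ is an isometry in $\mathcal X$. By maximality $(1-ww^*)\mathcal X=0$, so $\mathcal X=wC$.

Since $X(C)\mathcal X\subset\mathcal X$, the equation $X(c)w=wy(c)$ defines an endomorphism $y$ of $C$. By Step 1, the map $\eta\mapsto wF_\eta$ is a unitary from $H_{\mathcal C}$ onto $\mathcal K$. Under it $C$ acts through $y$, and $\mathcal C(I')$ acts identically.

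The normal completely positive map $\psi(c)=\phi(wcw^*)$ sends $C$ into $C$. It satisfies
$$\psi(y(c_1)\,c\,y(c_2))=c_1\psi(c)c_2,$$
so $\psi(1)$ is a scalar. For $c\ge0$,
$$
y(\psi(c))=w^*X(\phi(wcw^*))w\ge d_X^{-2}c .
$$
Thus $\psi(1)^{-1}y\psi$ is an expectation onto $y(C)$ with a Pimsner–Popa bound, and $y$ has finite index.

Ad (1): Choose a unitary $Z:H\to H_{\mathcal B}$ intertwining $\mathcal B(I')$. Then $\beta=\operatorname{Ad}Z\circ\sigma|_{\mathcal B}$ is localized in $I$. The representation $\pi=\operatorname{Ad}Z^*\circ\beta\bar\alpha$ of $\mathcal B$ satisfies $\pi_I=X|_N$ and $\pi_{I'}=\mathrm{id}$. It commutes with $\sigma|_{\mathcal C}$, because $\operatorname{Hom}(\beta,\beta)\subset\operatorname{Hom}(\beta\bar\alpha,\beta\bar\alpha)$.

By [DFK], $\pi$ is covariant under a continuous unitary representation $U_\pi$ of the universal cover of the Möbius group, with values in $\pi(\mathcal B)''$. The dilations $D_s$ of $I$ act on $\mathcal K$ by
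$$F\mapsto U_\pi(D_s)\,F\,U(D_s)^* .$$
These are unitary endomorphisms of the bimodule $\mathcal K$. By Step 2 they lie in a finite dimensional algebra, so $\mathcal K$ is spanned by eigenvectors.

Let $F$ be an eigenvector and put $\xi=F\Omega$. Then $\xi$ is an eigenvector of $U_\pi(D_s)$. Let $g$ belong to either of the two unipotent subgroups normalized by the dilations. Then
$$
\|U_\pi(g)\xi-\xi\|=\|U_\pi(D_sgD_{-s})\xi-\xi\|,
$$
and the right side tends to $0$ as $s$ tends to $+\infty$ or to $-\infty$. So $\xi$ is Möbius invariant.

By covariance, for each interval $Q$ the map $b\Omega\mapsto\pi_Q(b)\xi$, $b\in\mathcal B(Q)$, extends to a bounded intertwiner $F_Q$ of $\mathcal B(Q)$. By the Reeh–Schlieder property these maps agree for nested intervals. Hence they all equal $F_I=F$.

This proves that $ZF\in\operatorname{Hom}(1,\beta\bar\alpha)$ for all $F\in\mathcal K$. Therefore $Z\sigma(r)^*F=\beta(r)^*ZF$ lies in $\operatorname{Hom}(\alpha,\beta)$, and (1) follows from (6).

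Ad (2): By part (1) and (6), the bimodule underlying $(\sigma,\alpha)$ is isomorphic to $\mathcal K$, so Step 2 applies. If $\sigma$ and $\alpha$ are the vacuum sectors, then $\mathcal X=C$ and $\mathcal K=\{F_\eta:\eta\in H_{\mathcal C}\}$.

Ad (3): By Step 1 and (6), a local intertwiner is the restriction of $t=\sigma(r)^*w_0$ for some $w_0\in\mathcal X$. This $t$ has the stated property. The converse is clear. ∎

The following lemma is the reciprocity law of [X1] and [BE], here without finite index of the inclusion. Any interval can play the role of $I_1$.

**Lemma 3.2.** *Let $\sigma\in\operatorname{Irr}\mathcal A$ and $\delta\in\operatorname{Irr}\mathcal D$ be localized in $I_1$, and let $u$ and $z$ transport them to $I_2$. Then*
$$\operatorname{Hom}(a_\delta^+,\sigma)=\operatorname{Hom}(a_\delta^-,\sigma),$$
*and restriction to $H_{\mathcal D}$ identifies this space with $\operatorname{Hom}(\delta,\sigma|_{\mathcal D})$. For each $t$ in it there is $t_2\in\mathcal A(I_2)$ with*
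$$
ut=t_2z_+=t_2z_- . \tag{7}
$$

*Proof.* The coset of $\mathcal D$ is trivial. By Prop. 3.1, $\operatorname{Hom}(\delta,\sigma|_{\mathcal D})$ is identified with the space of $t\in\mathcal A(I_1)$ such that $t\delta(b)=\sigma(b)t$ for $b\in\mathcal D(I_1)$. This space contains $\operatorname{Hom}(a^\pm_\delta,\sigma)$.

For such a $t$, the map $utz^*:H_{\mathcal D}\to H$ intertwines the transported representations. By Prop. 3.1 it is the restriction of some $t_2\in\mathcal A(I_2)$. Hence $utz_\pm^*\Omega=t_2\Omega$. Since $\Omega$ is separating for $\mathcal A(J)$ and for $\mathcal A(L')$, we get (7).

Finally, for $m\in\mathcal A(I_1)$,
$$
t\,a^\pm_\delta(m)=tz_\pm^*mz_\pm=u^*t_2mz_\pm=u^*mt_2z_\pm=\sigma(m)t .\qquad∎
$$

### 3.2 The index formula

**Proposition 3.3.** *Let $(\Pi_n)$ be an annular sequence for $\mathcal A$. For $i\in\operatorname{Irr}\mathcal A$, $\alpha\in\operatorname{Irr}\mathcal B$ and $x\in\operatorname{Irr}\mathcal C$,*
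$$
W_i(\Pi_n)\,\dot W_\alpha(\Pi_n)^*\,\ddot W_x(\Pi_n)^*\longrightarrow\langle(i,\alpha),x\rangle\,1
$$
*in the weak operator topology.*

*Proof.* Represent $i$ by $\sigma$ and $\alpha\otimes x$ by $\delta$, localized in $I_1$ together with their conjugates. Let $u,z,\bar z$ transport $\sigma,\delta,\bar\delta$ to representations $\sigma_2,\delta_2,\bar\delta_2$ localized in $I_2$. We use $u\bar r_\sigma$ to define $W_\sigma$, and $\bar zr_\delta$ to define $W_{\bar\delta}$.

Since $W_\sigma$ is central, we may insert it between the two factors of $W_{\bar\delta}$. The operator in the statement becomes
$$
\Pi_n(v_+)^*v_-,\qquad\text{where }\ v_\pm=u\bar r_\sigma\,\bar z_\pm r_\delta . \tag{8}
$$
Here $v_+\in\mathcal A(J)$ and $v_-\in\mathcal A(L')$.

Put $X=\bar\sigma a_\delta^+$ and $\bar X=a^+_{\bar\delta}\sigma$. For $m\in\mathcal A(I_1)$ we have $u\sigma(m)=mu$ and $\bar z_+a^+_{\bar\delta}(m)=m\bar z_+$. It follows that
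$$
v_+m=X(m)v_+,\qquad v_+^*mv_+=r_X^*\bar X(m)r_X, \tag{9}
$$
where $r_X=a^+_{\bar\delta}(\bar r_\sigma)r_\delta$. By §2.1, $r_X$ belongs to a standard solution for $X$.

Let $w_1,\dots,w_k$ be an orthonormal basis of $\operatorname{Hom}(1,X)$, and put $p=\sum_l w_lw_l^*$. By Frobenius reciprocity and Lemma 3.2,
$$
k=\langle a^+_\delta,\sigma\rangle=\langle\alpha\otimes x,\sigma|_{\mathcal D}\rangle=\langle(i,\alpha),x\rangle .
$$
We split (8) by inserting $p+(1-p)$ between its two factors.

*The part with $p$ equals $k$ for every $n$.* Each $w\in\operatorname{Hom}(1,X)$ has the form $\bar\sigma(t^*)r_\sigma$ with $t\in\operatorname{Hom}(a^+_\delta,\sigma)$. We have
$$\bar\sigma(t)u\bar r_\sigma=u\bar r_\sigma t,\qquad r_\sigma^*u\bar r_\sigma=u\sigma(r_\sigma^*)\bar r_\sigma=u .$$
Together with (7), this gives
$$
w^*v_\pm=ut\,\bar z_\pm r_\delta=t_2\,(z\bar zr_\delta)_\pm .
$$
The operator $z\bar zr_\delta$ lies in $\operatorname{Hom}(1,\delta_2\bar\delta_2)\subset\mathcal D(I_2)$, so its two lifts coincide. Hence $w^*v_+=w^*v_-\in\mathcal A(I_2)$.

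Now $\Pi_n$ fixes $\mathcal A(I_1)$ and $\mathcal A(I_2)$. Using (9), we obtain
$$
\Pi_n(v_+)^*pv_-=\sum_l\Pi_n(w_l^*v_+)^*\,w_l^*v_-=v_+^*pv_+=r_X^*\bar X(p)r_X=k .
$$

*The part with $1-p$ tends to $0$.* Let $f$ be a weak limit point of the bounded sequence $\Pi_n(v_+)$. By Lemma 2.3, $f\in\mathcal A(I_1)\bar\otimes\mathcal A(I_2)$. By (9), $fm=X(m)f$ for $m\in\mathcal A(I_1)$. So every slice of $f$ lies in $\operatorname{Hom}(1,X)$, and therefore $(1-p)f=0$. As this holds for all limit points, $(1-p)\Pi_n(v_+)\to0$ weakly. ∎

**Corollary 3.4.** *The joint spectral measures of $\Omega$ in the representations $\Pi_n$ converge weakly to a probability measure $\nu$ on $\Sigma$. It does not depend on the annular sequence, and*
$$
\langle(i,\alpha),x\rangle=\int_\Sigma\chi(i)\,\overline{\dot\chi(\alpha)}\;\overline{\ddot\chi(x)}\;d\nu . \tag{10}
$$

*Proof.* The integrands in (10) span a unital $*$-algebra that separates the points of $\Sigma$. This algebra is dense in $C(\Sigma)$, so the claim follows from Prop. 3.3. ∎

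Define $b_{\mathcal U}(i,\alpha)$ by (3), where $\mathcal U$ runs over the open neighbourhoods of $d$ in $\Sigma_{\mathcal C}$, directed by reverse inclusion.

**Theorem 3.5.** *Let $\mathcal B\subset\mathcal A$ be any inclusion of conformal nets. Then $b_{\mathcal U}(1,1)>0$ for every $\mathcal U$. For all $i\in\operatorname{Irr}\mathcal A$ and $\alpha\in\operatorname{Irr}\mathcal B$, the coset representation $(i,\alpha)$ has finite index, and*
$$
d_{(i,\alpha)}=\lim_{\mathcal U}\frac{b_{\mathcal U}(i,\alpha)}{b_{\mathcal U}(1,1)} .
$$

*Proof.* Finiteness of the index is part (2) of Prop. 3.1. Let $\ddot\nu$ be the image of $\nu$ on $\Sigma_{\mathcal C}$, so that $b_{\mathcal U}(1,1)=\ddot\nu(\mathcal U)$. For a finite index representation $\rho$ of $\mathcal C$, put $\hat\rho(\ddot\chi)=\ddot\chi(\rho)$.

Taking $i=\alpha=1$ in (10) gives $\int\hat\rho\,d\ddot\nu=\langle\rho,1\rangle$. So the functions $\hat x$, $x\in\operatorname{Irr}\mathcal C$, form an orthonormal basis of $L^2(\ddot\nu)$. In this basis, multiplication by $\hat\rho$ is $\Gamma_\rho$. By (4), the maximum of $|\hat\rho|$ on the support of $\ddot\nu$ is $d_\rho$.

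Apply this to $\rho=1\oplus x_1\oplus\dots\oplus x_l$. We obtain a point $\ddot\chi$ of the support with $\ddot\chi(x_s)=d_{x_s}$ for $s=1,\dots,l$. Hence every $\mathcal U$ meets the support, and $\ddot\nu(\mathcal U)>0$.

Now take $\rho=(i,\alpha)$. By (10), the image of the measure $\chi(i)\overline{\dot\chi(\alpha)}\,\nu$ on $\Sigma_{\mathcal C}$ and the measure $\hat\rho\,\ddot\nu$ give the same integral to each $\overline{\hat x}$. These functions span a dense subspace of $C(\Sigma_{\mathcal C})$, so the two measures coincide. Therefore
$$
\frac{b_{\mathcal U}(i,\alpha)}{b_{\mathcal U}(1,1)}=\frac1{\ddot\nu(\mathcal U)}\int_{\mathcal U}\hat\rho\,d\ddot\nu .
$$
The function $\hat\rho$ is continuous, and $\hat\rho(d)=d_{(i,\alpha)}$. ∎

A nonzero representation has dimension at least $1$, and the integrand in (3) is bounded by $d_id_\alpha$. This gives the general form of the positivity statement of Kac and Wakimoto.

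**Corollary 3.6.** *If $(i,\alpha)\in exp$, the limit in Th. 3.5 lies in $[1,d_id_\alpha]$. Otherwise $b_{\mathcal U}(i,\alpha)=0$ for every $\mathcal U$.*

Under the hypotheses of [X3], Prop. 3.1 of that paper says that (10) holds for the measure with masses
$$S_{1j}\dot S_{1\beta}\ddot S_{1y}\,\langle(j,\beta),y\rangle$$
at the characters of $(j,\beta,y)$. This measure is therefore $\nu$. Hence $b_{\mathcal U}=\ddot S_{11}\,b$ for small $\mathcal U$, and Th. 3.5 becomes (2).

### 3.3 Cofinite inclusions

We now consider inclusions with $\kappa=[\mathcal A(I):\mathcal D(I)]<\infty$. Let $e$ be the projection onto $H_{\mathcal D}$. By [LRe], each $\mathcal A(I)$ contains an element $q$ such that $eq:H\to H_{\mathcal D}$ is unitary. We call $q$ a *basis*. It satisfies
$$
m=q^*E(qm),\qquad E(qq^*)=1,\qquad q^*q=\kappa, \tag{11}
$$
where $m$ lies in the algebra of any interval containing $I$.

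For modular categories, the next lemma is the known compatibility of restriction with the $S$-matrices, and $P$ is the projection onto the local part of an induced module (cf. §4 of [KO]). We need it for representations of infinite index.

**Lemma 3.7.** *Let $\lambda$ be any representation of $\mathcal D$ localized in $L$, and write $a^\pm=a_\lambda^\pm$ on $\mathcal A(J)$.*

(1) *The operator $P=\kappa^{-1}a^+(q^*)a^-(q)$ does not depend on the basis $q\in\mathcal A(J)$, and it is a projection in $\mathcal A(L)$. There is a representation $\hat\lambda$ of $\mathcal A$ on $PH$ with $\hat\lambda_J=a^+(\cdot)P$ and $\hat\lambda_{L'}=(\cdot)P$. The map $P|_{H_{\mathcal D}}$ intertwines $\lambda$ and $\hat\lambda|_{\mathcal D}$.*

(2) *For $\sigma\in\operatorname{Irr}\mathcal A$,*
$$
W_{\sigma|_{\mathcal D}}(\lambda)=\kappa\;e\,W_\sigma(\hat\lambda)\,P|_{H_{\mathcal D}} . \tag{12}
$$

*Proof.* Fix bases $q_k\in\mathcal A(I_k)$ for $k=1,2$. By construction $a^+$ fixes $\mathcal A(I_1)$, and $a^-$ fixes $\mathcal A(I_2)$.

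Ad (1): For two bases $q,q'$ and $m\in\mathcal A(J)$, (11) gives
$$
a^+(mq^*)a^-(q)=a^+(q'^*)\,\lambda\big(E(q'mq^*)\big)\,a^-(q)=a^+(q'^*)a^-(q'm).
$$
So $P$ is independent of $q$, and $a^+(m)P=Pa^-(m)$. Taking $q\in\mathcal A(L)$ shows that $P\in\mathcal A(L)$. Taking $q=q_1$ gives
$$
P^2=\kappa^{-1}q_1^*Pa^-(q_1)=\kappa^{-1}q_1^*q_1P=P .
$$
Since $\|P\|\le1$, $P$ is a projection. It follows that $P$ reduces $a^+$ and $a^-$, and that they agree on $PH$.

Now Lemma 2.1 applies with $O_k=I_k$, $I_+=J$ and $I_-=L'$. Its commutation hypothesis holds because $a^+$ maps $\mathcal A(I)$ into itself for $L\subset I\subset J$. The intertwining property of $P|_{H_{\mathcal D}}$ holds on $J$ and on $L'$, hence on every interval by additivity.

Ad (2): Let $\sigma_1\cong\bar\sigma$ and $\sigma_2\cong\sigma$ be localized in $I_1$ and $I_2$. These endomorphisms commute. Let $v\in\operatorname{Hom}(1,\sigma_1\sigma_2)$ be the operator defining $W_\sigma$. As this space is one dimensional, the standard solution consists of $v$ and a phase multiple of $v$.

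The representation $\rho_k=\operatorname{Ad}(eq_k)\circ\sigma_k|_{\mathcal D}$ is localized in $I_k$. It has dimension $\kappa d_\sigma$, by multiplicativity of the minimal index. For $b\in\mathcal D(J)$ we have $q_k\sigma_k(b)=\rho_k(b)q_k$. Hence $q_1q_2vb=\rho_1\rho_2(b)q_1q_2v$, and
$$
\tilde v=E(q_1q_2v)\in\operatorname{Hom}(1,\rho_1\rho_2).
$$

We claim that $\tilde v$ belongs to a standard solution. By (11), $q_1^*\tilde v=q_2v$ and $q_2^*\tilde v=q_1v$. Thus
$$\tilde v^*\tilde v=E(v^*q_2^*q_2v)=\kappa d_\sigma .$$
Using $v^*\sigma_1(q_1)=q_1v^*$, we also get
$$
\tilde v^*\rho_1(\tilde v)=E\big(v^*\sigma_1(q_2^*\tilde v)q_1^*\big)=E\big(q_1v^*\sigma_1(v)q_1^*\big)=v^*\sigma_1(v),
$$
since the last expression is a scalar. In the same way $\tilde v^*\rho_2(\tilde v)=v^*\sigma_2(v)$. So $\tilde v$ and the same phase multiple of $\tilde v$ solve the conjugate equations, which proves the claim.

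We may therefore use $\tilde v$ in (5):
$$
W_{\sigma|_{\mathcal D}}(\lambda)=\lambda(\tilde v)^*\tilde v=E\big(a^+(v^*q_2^*)\,q_1^*\tilde v\big)=E\big(a^+(v^*)\,a^+(q_2^*)q_2\,v\big)=\kappa E\big(a^+(v)^*Pv\big).
$$
Since $v\in\mathcal A(L')$ commutes with $P$, we have $a^+(v)^*Pv=W_\sigma(\hat\lambda)P$. This is (12). ∎

Let $(\beta_n)$ be an annular sequence for $\mathcal B$. Apply Lemma 3.7 to $\lambda_n=\beta_n\otimes1$, and put $\xi_n=P_n\Omega$. By part (1), $\xi_n$ lies in a subspace of $\hat\lambda_n$ on which $\mathcal C$ acts as a multiple of its *vacuum representation*. Define
$$
b_n(i,\alpha)=\big(\xi_n\,\big|\,W_i(\hat\lambda_n)\,\dot W_\alpha(\hat\lambda_n)^*\,\xi_n\big).
$$
Like (1), this expression involves no sector of the coset other than the vacuum.

**Theorem 3.8.** *Let $\mathcal B\subset\mathcal A$ be any cofinite inclusion of conformal nets. For all $i\in\operatorname{Irr}\mathcal A$ and $\alpha\in\operatorname{Irr}\mathcal B$, the numbers $\kappa\,b_n(i,\alpha)$ converge to $d_{(i,\alpha)}$. In particular*
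$$
d_{(i,\alpha)}=\lim_{n\to\infty}\frac{b_n(i,\alpha)}{b_n(1,1)} .
$$

*Proof.* Let $\sigma$ represent $i$, and put $\tau=\sigma|_{\mathcal D}\cdot(\bar\alpha\otimes1)$. By Lemma 3.7,
$$\kappa\,b_n(i,\alpha)=(\Omega\,|\,W_\tau(\lambda_n)\Omega).$$
The representation $\tau$ is a finite sum of sectors $\delta\in\operatorname{Irr}\mathcal D$. The sector $1\otimes x$ occurs $\langle(i,\alpha),x\rangle$ times, and $W_{1\otimes x}(\lambda_n)=d_x$. So the sectors of this form contribute exactly $d_{(i,\alpha)}$. It remains to show that $W_\delta(\lambda_n)\to0$ weakly for every other $\delta$.

Write $W_\delta(\lambda_n)=(\beta_n\otimes\mathrm{id})(v)^*v$ as in (5). Here $v\in\mathcal B(J)\bar\otimes\mathcal C(J)$, and $vb=\bar\delta(b)v$ for $b\in\mathcal D(I_1)$. Suppose that $(\beta_n\otimes\mathrm{id})(v)$ has a nonzero weak limit point. By Lemma 2.3 it has a nonzero slice $f\in\mathcal B(I_1)\bar\otimes\mathcal C(J)$, and
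$$f(b\otimes1)=\bar\delta(b\otimes1)f\qquad(b\in\mathcal B(I_1)).$$

For a suitable $\eta\in H_{\mathcal C}$, the map $\zeta\mapsto f(\zeta\otimes\eta)$ is then a nonzero local intertwiner from the vacuum of $\mathcal B$ to $\bar\delta$. By Prop. 3.1, applied to $\mathcal B\subset\mathcal D$, the restriction $\bar\delta|_{\mathcal B}$ contains the vacuum. The corresponding isotypic subspace is invariant under $\mathcal D$, so it is the whole space. Hence $\bar\delta$, and with it $\delta$, has the form $1\otimes x$. ∎

When the smaller net is completely rational, no limit is needed, even if $\mathcal A$ is not rational.

**Corollary 3.9.** *Let $\mathcal B$ be a completely rational subnet of any conformal net $\mathcal A$, and put $\mu_{\mathcal B}=\sum_\alpha d_\alpha^2$. Then $\kappa<\infty$, and*
$$
d_{(i,\alpha)}=\frac{\kappa}{\mu_{\mathcal B}}\sum_{j,\beta}Y_{ij}\,\overline{\dot Y_{\alpha\beta}}\;\langle(j,\beta),(1,1)\rangle .
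$$
*The sum runs over $\operatorname{Irr}\mathcal A\times\operatorname{Irr}\mathcal B$ and has finitely many nonzero terms.*

*Proof.* By [KLM], $\operatorname{Irr}\mathcal B$ is finite, every representation of $\mathcal B$ is a direct sum of its members, and $\dot Y\dot Y^*=\mu_{\mathcal B}$. So $i|_{\mathcal D}=\bigoplus_\alpha\alpha\otimes(i,\alpha)$, which has finite index by Prop. 3.1. For $i=1$ this gives $\kappa<\infty$, since $\mathcal D(I)\subset\mathcal A(I)\subset\mathcal D(I')'$.

Take $\lambda=\beta\otimes1$ with $\beta\in\operatorname{Irr}\mathcal B$. Then $\hat\lambda$ has finite index, because on $\mathcal A(L)$ it is a subsector of $a^+_\lambda$. Let $j\in\operatorname{Irr}\mathcal A$ be localized in $L$, and let $q\in\mathcal A(L)$ be a basis. By Lemma 3.2, each $t\in\operatorname{Hom}(j,a^+_\lambda)$ also lies in $\operatorname{Hom}(j,a_\lambda^-)$. Hence
$$Pt=\kappa^{-1}t\,j(q^*q)=t .$$
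So $j$ occurs in $\hat\lambda$ with multiplicity $n_j=\langle j,a^+_\lambda\rangle=\langle(j,\beta),(1,1)\rangle$, and only finitely many $n_j$ are nonzero.

Let $P_j\in\mathcal A(L)$ be the corresponding isotypic projection. Then $E(P_j)\in\operatorname{Hom}(\lambda,\lambda)=\mathbb C$, and
$$d_\beta E(P_j)=E(\bar r_\lambda^*P_j\bar r_\lambda)=n_jd_j .$$
Multiplying (12) by $d_\beta$ now gives
$$
\sum_\alpha d_{(i,\alpha)}\dot Y_{\alpha\beta}=\kappa\sum_jY_{ij}\,\langle(j,\beta),(1,1)\rangle .
$$
The result follows by inverting $\dot Y$. ∎

For loop group nets, $Y$ is proportional to the Kac–Peterson matrix; see §2.1 of [X3] for type $A$, and [Gui], [Te] for complete rationality and the comparison of categories in general. For them Cor. 3.9 specializes to formula (2).

### 3.4 An example

We show that without cofiniteness no average over exact coset vacua need give $d_{(i,\alpha)}$, whatever weights are used. For the facts about lattice nets and their orbifolds see [DX].

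The net $\mathcal A=SU(2)_4$ is the fixed point net of the $A_2$ lattice net under the involution $\theta$ lifting $-1$. Label its sectors by spin. Then:

- $[0]\oplus[2]$ is the vacuum representation of the lattice net;
- $[1]$ belongs to a nontrivial class $\omega+A_2$ in the weight lattice;
- $[\frac12]\oplus[\frac32]$ is the $\theta$-twisted representation.

Choose orthonormal coordinates $\lambda=(\lambda_1,\lambda_2)$ in the plane, each of which is injective on the weight lattice. Let $\mathcal B$ be the $\theta$-fixed part of the $U(1)$ current net of the first coordinate.

Let $M_s$ be the Fock representation of charge $s$. For $s\neq0$ it is an irreducible representation of $\mathcal B$ of dimension $2$, and $M_s\cong M_{s'}$ exactly when $s'=\pm s$. The representation $M_0$ splits into the vacuum $M^+$ and an automorphism $M^-$ of conformal weight $1$. We have
$$
\begin{aligned}
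[0]&=(M^+\otimes M^+)\oplus(M^-\otimes M^-)\oplus\bigoplus_{\lambda\in(A_2\setminus0)/\pm}M_{\lambda_1}\otimes M_{\lambda_2},\\
[2]&=(M^-\otimes M^+)\oplus(M^+\otimes M^-)\oplus\bigoplus_{\lambda\in(A_2\setminus0)/\pm}M_{\lambda_1}\otimes M_{\lambda_2},\\
[1]&=\bigoplus_{\lambda\in\omega+A_2}M_{\lambda_1}\otimes M_{\lambda_2}.
\end{aligned}
$$
So $\mathcal C$ is the $\theta$-fixed current net of the second coordinate, and the inclusion is not cofinite. In the twisted representation the conformal Hamiltonian of $\mathcal C$ is at least $\frac1{16}$. Hence the coset vacuum occurs only for the pairs $([0],M^+)$ and $([2],M^-)$.

Take $i=[1]$ and $\alpha=M_{\omega_1}$. Then $(i,\alpha)=M_{\omega_2}$, so $d_{(i,\alpha)}=2$.

The $S$-matrix of $SU(2)_4$ gives $W_i([0])=W_i([2])=2$. Since $M^-\alpha\cong\alpha$ and $M^-$ has integer weight, the monodromy of $\alpha$ with $M^-$ is trivial. Therefore $\dot W_\alpha(M^\pm)=2$.

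Thus, in every representation of $\mathcal A$, the operator $W_i\dot W_\alpha^*$ equals $4$ on the subspace where the coset acts in its vacuum representation. Every average over exact coset vacua gives $4$, while $d_{(i,\alpha)}=2$. So cofiniteness cannot be dropped from Th. 3.8, and the neighbourhoods in Th. 3.5 cannot be replaced by the vacuum representation.
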